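\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\capacity}{\mathrm{Cap}}

\title{A short variational proof of subwavelength bandgap opening in bubbly media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two results of Ammari, Fitzpatrick, Lee, Yu and Zhang: a periodic array of bubbles has a subwavelength phononic bandgap, and its first band is approximated by the quasi-periodic Minnaert frequency. The key is a pair of elementary inequalities for the mean of a function over the bubble. The resulting estimates are uniform over the whole Brillouin zone.
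\end{abstract}

\bigskip

\noindent{\footnotesize Mathematics Subject Classification: 35P15, 35J05.}

\noindent{\footnotesize Keywords: Minnaert resonance, bubble, phononic bandgap, min--max principle, capacity.}

\section{Introduction}\label{sec-intro}

An air bubble in water resonates at a wavelength much larger than its diameter \cite{Minnaert,AFGLZ}. A periodic array of bubbles can therefore block sound at frequencies far below those of Bragg scattering, as was observed in \cite{Leroy}. The mathematical explanation is due to Ammari, Fitzpatrick, Lee, Yu and Zhang \cite{AFLYZ}. Let $\delta$ be the ratio of the density of the bubbles to that of the fluid. They showed that the first Bloch frequency equals a quasi-periodic Minnaert frequency, of order $\delta^{1/2}$, up to an error $O(\delta^{3/2})$, and that a gap opens above the first band. Their proof uses layer potentials, Gohberg--Sigal theory and the expansion of a matrix of integral operators. Small quasi-momenta require a separate continuity argument.

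This method has since been extended to systems of resonators \cite{ADH}, to elastic media \cite{RCGL} and to higher frequencies \cite{ALLSU}. A second approach, introduced by Feppon and Ammari \cite{FA} and applied to crystals by Ammari and Qiu \cite{AQ}, reduces the problem to the resonators by means of a frequency-dependent Dirichlet-to-Neumann map. The work closest to ours is that of Ammari, Miao and Qiu \cite{AMQ}, who prove resolvent convergence to the capacitance operator for planar arrays that need not be periodic. They split a function into its mean on each resonator and a remainder, control the remainder by Poincar\'e's inequality, and handle the coupling between the two parts by a Lyapunov--Schmidt argument.

Quadratic forms have also long been used to find gaps in other high-contrast periodic media; see Hempel and Lienau \cite{HL} and Zhikov \cite{Zhikov}. Subtracting from a function an extension of its values on the stiff phase is a standard device in that subject; see, for instance, \cite{CKS}. The description of the quasi-periodic capacity as a minimal energy is known as well \cite{ALZ}.

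In this paper, we combine these ideas to prove Theorems 3.1 and 3.2 of \cite{AFLYZ} directly from the Rayleigh quotient. As in \cite{AMQ}, we single out the mean over the bubble. The point is that, once an extension of the remainder is subtracted, what is left is a competitor in the definition of the capacity. This one comparison replaces the reduction procedures above. We use no integral equation, Dirichlet-to-Neumann map or expansion in the frequency, and all quasi-momenta and both dimensions are treated at once. The error in the first band turns out to have a sign and to be of relative size $O(\delta)$, uniformly in the quasi-momentum.

One point in the statement needs care. Theorem 3.2 of \cite{AFLYZ} places the gap a distance $\epsilon$ above the maximal Minnaert frequency, for every $\epsilon>0$. This must be read as a statement about small $\epsilon$, because the second band stays bounded as $\delta\to0$. We determine the exact set of $\epsilon$ for which the statement is true, and prove it for all of them.

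The paper is organized as follows. Section \ref{sec-form} sets up the spectral problem and lists the standard facts we use. Section \ref{sec-gap} contains the proofs of the two theorems, followed by the determination of the range of $\epsilon$. Section \ref{sec-concl} contains some concluding remarks. In Appendix \ref{sec-app} we check that our capacity agrees with the one in \cite{AFLYZ}.

\section{Problem formulation and preliminary results}\label{sec-form}

Let $Y=(-1/2,1/2)^d$, $d=2,3$. The bubble is a connected Lipschitz domain $D$ with $\overline D\subset Y$, and the fluid occupies $E=Y\setminus\overline D$. The density and bulk modulus are $\rho_b,\kappa_b$ in $D$ and $\rho,\kappa$ in $E$. Set
\[
\delta=\frac{\rho_b}{\rho},\qquad v=\sqrt{\frac{\kappa}{\rho}},\qquad v_b=\sqrt{\frac{\kappa_b}{\rho_b}}.
\]
We fix $v$ and $v_b$ and assume $0<\delta\le1$. The letter $C$ denotes positive constants that depend only on $D$, $v$ and $v_b$, and never on $\delta$ or the quasi-momentum. They can be chosen uniformly for $v,v_b$ in a compact subset of $(0,\infty)$. We write $\|\cdot\|_A$ for the norm of $L^2(A)$.

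For $\alpha\in[-\pi,\pi)^d$, the Bloch frequencies $0\le\omega_1^\alpha\le\omega_2^\alpha\le\cdots$ are the values of $\omega$, repeated according to multiplicity, for which there is a nonzero solution of
\begin{equation}\label{eq-pde}
\left\{
\begin{array}{ll}
\Delta u+\omega^2v^{-2}u=0 & \text{in } E,\\[2pt]
\Delta u+\omega^2v_b^{-2}u=0 & \text{in } D,\\[2pt]
u|_+=u|_-,\quad \delta\,\p_\nu u|_+=\p_\nu u|_- & \text{on } \p D,\\[2pt]
e^{-i\alpha\cdot x}u \text{ is periodic}.
\end{array}\right.
\end{equation}
Here $\nu$ is the outward normal to $D$, and $+$ and $-$ indicate traces from $E$ and from $D$. The $j$th band is the range of $\alpha\mapsto\omega_j^\alpha$. Maxima and minima over $\alpha$ may be read as suprema and infima; we never use that they are attained.

Let $\cH^\alpha$ be the space of restrictions to $Y$ of those $u\in H^1_{\mathrm{loc}}(\R^d)$ for which $e^{-i\alpha\cdot x}u$ is $\Z^d$-periodic. It contains $H^1_0(Y)$ for every $\alpha$. In weak form, \eqref{eq-pde} is the eigenvalue problem on $\cH^\alpha$, with eigenvalue $\omega^2$, for the pair of quadratic forms
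\[
a(u)=\|\nabla u\|_D^2+\delta\|\nabla u\|_E^2,\qquad
b(u)=v_b^{-2}\|u\|_D^2+\delta v^{-2}\|u\|_E^2 .
\]

We use three standard facts. The first is the min--max principle \cite[Section XIII.1]{RS}:
\begin{equation}\label{eq-minmax}
(\omega_1^\alpha)^2=\min_{0\ne u\in\cH^\alpha}\frac{a(u)}{b(u)},\qquad
(\omega_2^\alpha)^2=\max_{\ell}\ \inf_{\substack{0\ne u\in\cH^\alpha\\ \ell(u)=0}}\frac{a(u)}{b(u)},
\end{equation}
where $\ell$ runs over the continuous linear functionals on $\cH^\alpha$. The maximum is attained when $\ell$ is the $b$-inner product with a first eigenfunction.

The second is Poincar\'e's inequality. If $u\in H^1(Y)$ and $m=|D|^{-1}\int_Du$, then
\begin{equation}\label{eq-poincare}
\|u-m\|_D\le C\|\nabla u\|_D,\qquad \|u-m\|_Y\le C\|\nabla u\|_Y .
\end{equation}
The latter follows from the usual inequality for the mean $\bar u$ over $Y$, since $|m-\bar u|\le|D|^{-1/2}\|u-\bar u\|_Y$.

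The third is that there is a bounded extension operator $H^1(D)\to H^1(\R^d)$ \cite[Chapter VI]{Stein}. Fix $\chi\in C_c^\infty(Y)$ with $\chi=1$ in $D$. Extending $(u-m)|_D$, multiplying by $\chi$ and using \eqref{eq-poincare}, we obtain a function
\begin{equation}\label{eq-ext}
w\in H_0^1(Y)\quad\text{with}\quad w=u-m\ \text{ in } D,\qquad \|w\|_{H^1(Y)}\le C\|\nabla u\|_D .
\end{equation}

Finally, the quasi-periodic capacity and Minnaert frequency are
\begin{equation}\label{eq-cap}
\capacity_{D,\alpha}=\inf\big\{\|\nabla f\|_E^2:\ f\in\cH^\alpha,\ f=1\text{ in }D\big\},\qquad
\omega_{M,\alpha}=\sqrt{\frac{\delta v_b^2\,\capacity_{D,\alpha}}{|D|}} .
\end{equation}
These are the quantities so denoted in \cite{AFLYZ}; see Appendix \ref{sec-app}. The choice $f=\chi$ shows that
\begin{equation}\label{eq-star}
\omega_1^*:=\max_\alpha\omega_{M,\alpha}\le C\sqrt\delta .
\end{equation}

\section{Subwavelength bandgaps}\label{sec-gap}

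Both theorems follow from the next lemma.

\begin{lem}\label{lem-key}
Let $u\in\cH^\alpha$ and let $m$ be its mean over $D$. Then
\begin{align}
b(u)&\le(1+C\delta)\,v_b^{-2}|D|\,|m|^2+C\,a(u),\label{eq-key1}\\
\delta\,\capacity_{D,\alpha}\,|m|^2&\le(1+C\delta)\,a(u).\label{eq-key2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq-poincare},
\[
\|u\|_D^2=|D||m|^2+\|u-m\|_D^2\le|D||m|^2+C\|\nabla u\|_D^2,\qquad
\|u\|_E^2\le2|m|^2+C\|\nabla u\|_Y^2 .
\]
Both $\|\nabla u\|_D^2$ and $\delta\|\nabla u\|_Y^2$ are at most $a(u)$, so \eqref{eq-key1} follows.

Next, let $w$ be as in \eqref{eq-ext}. The function $u-w$ belongs to $\cH^\alpha$ and equals $m$ in $D$. Hence, by \eqref{eq-cap} and the Cauchy--Schwarz inequality,
\[
\capacity_{D,\alpha}|m|^2\le\|\nabla(u-w)\|_E^2
\le\big(\|\nabla u\|_E+C\|\nabla u\|_D\big)^2\le(\delta^{-1}+C^2)\,a(u),
\]
which gives \eqref{eq-key2}.
\end{proof}

\subsection{The asymptotic behavior of $\omega_1^\alpha$}

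\begin{thm}\label{thm-first}
For all $\alpha$ and all $0<\delta\le1$,
\[
(1-C\delta)\,\omega_{M,\alpha}\le\omega_1^\alpha\le\omega_{M,\alpha}.
\]
In particular, $\omega_1^\alpha=\omega_{M,\alpha}+O(\delta^{3/2})$ uniformly in $\alpha$.
\end{thm}

\begin{proof}
If $f\in\cH^\alpha$ equals $1$ in $D$, then $a(f)=\delta\|\nabla f\|_E^2$ and $b(f)\ge v_b^{-2}|D|$. Inserting $f$ in \eqref{eq-minmax} and taking the infimum over $f$ gives the upper bound.

For the lower bound, multiply \eqref{eq-key1} by $\omega_{M,\alpha}^2$ and apply \eqref{eq-key2} and \eqref{eq-star}. For every $u\in\cH^\alpha$ we get
\[
\omega_{M,\alpha}^2\,b(u)\le(1+C\delta)\,\delta\,\capacity_{D,\alpha}|m|^2+C\omega_{M,\alpha}^2\,a(u)\le(1+C\delta)\,a(u).
\]
Thus $\omega_1^\alpha\ge(1+C\delta)^{-1/2}\omega_{M,\alpha}\ge(1-C\delta)\,\omega_{M,\alpha}$. The last assertion follows from \eqref{eq-star}.
\end{proof}

\subsection{Bandgap opening}

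\begin{thm}\label{thm-main}
There is a constant $c>0$ such that, for all $0<\delta\le1$,
\[
\max_\alpha\omega_1^\alpha\le\omega_1^*\le C\sqrt\delta,\qquad \min_\alpha\omega_2^\alpha\ge c .
\]
Consequently, whenever $0\le\epsilon<\tilde\omega<c$, there is $\delta_0>0$ such that
\begin{equation}\label{eq-gap}
\tilde\omega>\omega_1^*+\epsilon\quad\text{and}\quad
[\omega_1^*+\epsilon,\tilde\omega]\subset\big[\max_\alpha\omega_1^\alpha,\ \min_\alpha\omega_2^\alpha\big]
\quad\text{for all }\delta<\delta_0 .
\end{equation}
\end{thm}

\begin{proof}
The bound on the first band is contained in Theorem \ref{thm-first} and \eqref{eq-star}. If $\int_Du=0$, then \eqref{eq-key1} reads $b(u)\le Ca(u)$. Taking $\ell(u)=\int_Du$ in \eqref{eq-minmax}, we find $\omega_2^\alpha\ge c:=C^{-1/2}$ for every $\alpha$. Finally, $\omega_1^*+\epsilon<\tilde\omega$ for small $\delta$ by \eqref{eq-star}, and \eqref{eq-gap} follows.
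\end{proof}

\subsection{The exact range of $\epsilon$}

The existence of the gap is now proved. In this subsection we find how large $\epsilon$ may be in \eqref{eq-gap}. Let
\[
\mu=\min_{\substack{0\ne g\in H^1(D)\\ \int_Dg=0}}\frac{\|\nabla g\|_D^2}{\|g\|_D^2},\qquad
\lambda=\min_{\substack{0\ne h\in\cH^0\\ h=0\text{ in }D}}\frac{\|\nabla h\|_E^2}{\|h\|_E^2},\qquad
\omega_\sharp=\min\big\{v_b\sqrt\mu,\ v\sqrt\lambda\big\}.
\]
Thus $\mu$ is the first nonzero Neumann eigenvalue of the bubble, and $\lambda$ is the first periodic eigenvalue of the fluid with a Dirichlet condition on $\p D$. Both are positive by \eqref{eq-poincare}.

\begin{prop}\label{prop-edge}
We have $\min_\alpha\omega_2^\alpha\to\omega_\sharp$ as $\delta\to0$. Consequently, \eqref{eq-gap} holds for some $\delta_0>0$ whenever $0\le\epsilon<\tilde\omega<\omega_\sharp$. If $\epsilon\ge\omega_\sharp$, it holds for no choice of $\tilde\omega$ and $\delta_0>0$.
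\end{prop}

\begin{proof}
Let $u\in\cH^\alpha$ with $\int_Du=0$, and let $w$ be as in \eqref{eq-ext}. The function $h=|u-w|$ belongs to $\cH^0$, vanishes in $D$ and satisfies $|\nabla h|\le|\nabla(u-w)|$ almost everywhere. Hence
\[
\|u\|_E\le\lambda^{-1/2}\|\nabla(u-w)\|_E+\|w\|_E\le\lambda^{-1/2}\|\nabla u\|_E+C\|\nabla u\|_D .
\]
Since $\|u\|_D^2\le\mu^{-1}\|\nabla u\|_D^2$ and $\delta\|\nabla u\|_E\|\nabla u\|_D\le\sqrt\delta\,a(u)$, we obtain $b(u)\le(\omega_\sharp^{-2}+C\sqrt\delta)\,a(u)$. By \eqref{eq-minmax}, $\min_\alpha\omega_2^\alpha\ge\omega_\sharp-C\sqrt\delta$.

For the opposite bound take $\alpha=0$. The first eigenfunction is then constant, so \eqref{eq-minmax} gives
\[
(\omega_2^0)^2\le\frac{a(u)}{\min_{t\in\mathbb C}b(u-t)}\qquad\text{for all nonconstant }u\in\cH^0 .
\]
If $u\in H_0^1(Y)$ is a fixed extension of a minimizer for $\mu$ with $\|u\|_D=1$, then $a(u)\le\mu+C\delta$ and $b(u-t)\ge v_b^{-2}$. If $u$ is a minimizer for $\lambda$ with $\|u\|_E=1$, then $a(u)=\delta\lambda$ and
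\[
b(u-t)\ge v_b^{-2}|D||t|^2+\delta v^{-2}(1-2|t|)\ge\delta v^{-2}(1-C\delta).
\]
These two choices give $\omega_2^0\le\omega_\sharp+C\delta$ for small $\delta$, which proves the limit.

For $0\le\epsilon<\tilde\omega<\omega_\sharp$, \eqref{eq-gap} now follows as in Theorem \ref{thm-main}. Conversely, letting $\delta\to0$ in \eqref{eq-gap} yields $\epsilon<\tilde\omega\le\omega_\sharp$.
\end{proof}

\section{Concluding remarks}\label{sec-concl}

We have derived the formula for the first band and the opening of the gap from the two inequalities of Lemma \ref{lem-key}. The gap alone needs even less: the test function $\chi$ keeps the first band below $C\sqrt\delta$, and Poincar\'e's inequality keeps the second band above $c$. The argument relies on the self-adjointness of the cell problem. It does not address lossy media or the complex resonances of finitely many bubbles, for which the methods of \cite{AFGLZ,ADH,FA} remain the appropriate ones.

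\appendix
\section{The quasi-periodic capacity}\label{sec-app}

This appendix only reconciles notation; it is not used in the proofs above. For $\alpha=0$, the choice $f=1$ in \eqref{eq-cap} gives $\capacity_{D,0}=0$. For $\alpha\ne0$, the capacity is defined in \cite{AFLYZ} as $-\int_{\p D}\phi$. Here $\phi\in L^2(\p D)$ is the density whose quasi-periodic single layer potential $V=\cS_D^{\alpha,0}[\phi]$ equals $1$ on $\p D$. By the standard properties of this potential \cite{AKL}, $V$ is $\alpha$-quasi-periodic, locally $H^1$, harmonic away from $\p D+\Z^d$, and satisfies $\p_\nu V|_+-\p_\nu V|_-=\phi$. In particular, $V=1$ in $D$ and $\p_\nu V|_+=\phi$.

Let $f\in\cH^\alpha$ with $f=1$ in $D$. In Green's formula on $E$ the terms on opposite faces of $Y$ cancel, so
\[
\int_E\nabla V\cdot\nabla\bar f=-\int_{\p D}\phi .
\]
Taking $f=V$ shows that the right-hand side equals $\|\nabla V\|_E^2$. For general $f$, the Cauchy--Schwarz inequality then gives $\|\nabla V\|_E\le\|\nabla f\|_E$. Hence the infimum in \eqref{eq-cap} equals $-\int_{\p D}\phi$, and the two definitions agree.

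In \cite{AFLYZ} the leading term of $\omega_1^\alpha$ is also written as $\omega_M\sqrt{c_2}$. With $\capacity_D$ the free-space capacity,
\[
\omega_M=\sqrt{\frac{\delta v_b^2\,\capacity_D}{|D|}},\qquad
c_2=-\frac1{\capacity_D}\int_{\p D}\p_\nu V|_+=\frac{\capacity_{D,\alpha}}{\capacity_D},
\]
so that $\omega_M\sqrt{c_2}=\omega_{M,\alpha}$. In two dimensions the product has to be understood in this sense, with $\capacity_D$ cancelling. Indeed, the resonance of a single bubble in the plane carries a logarithmic correction \cite[Appendix B]{AFGLZ}, whereas $\omega_1^\alpha$, by Theorem \ref{thm-first}, does not.

\end{document}
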